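\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\UConf}{UConf}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\Loops}[1]{\vec{P}(#1)_{\bO}^{\bI}}

\begin{document}

\title{Little squares and directed loops on the final precubical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Paliga and Ziemia\'nski that identifies, up to homotopy equivalence, directed loops on the final precubical set with finite subsets of the plane. Both maps are explicit and both homotopies are linear. As applications, we describe directed loops on the skeleta of the final precubical set and relate the equivalence to the May--Segal map into $\Omega^2S^2$.
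\end{abstract}

\maketitle

\section{Introduction}

In directed algebraic topology, a concurrent program is modelled by a space of states in which only some paths, called directed paths or d-paths, may be followed \cite{FGHMR,Grandis}. The standard examples are geometric realizations of precubical sets ($\square$--sets), which underlie Pratt's Higher Dimensional Automata \cite{Pratt}. Such a space is glued from cubes, and its d-paths are those along which no coordinate decreases. Given a $\square$--set $K$ with vertices $\bO$ and $\bI$, one asks for the homotopy type of the space $\Loops{K}$ of d-paths from $\bO$ to $\bI$, taken with the compact-open topology.

The final $\square$--set $Z$ has a single cube in each dimension, so $\bO=\bI$ and the paths in question are loops. Write $\UConf(n,X)$ for the space of $n$--element subsets of $X$. Our aim is a direct proof of the following result.

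\begin{thm}[Paliga--Ziemia\'nski \cite{PZ}]\label{t:Main}
The spaces $\Loops{Z}$ and $\coprod_{n\geq 0}\UConf(n,\R^2)$ are homotopy equivalent.
\end{thm}

The proof in \cite{PZ}, the only one we know in the literature, passes to a non-self-linked $\square$--set with an action of the symmetric group and applies the cube chain theorem of \cite{Z-Cub2}. It then compares two posets of double orders, and it uses equivariant versions of the nerve lemma and of the theorems of Milnor and Whitehead. One could shorten it by quoting Salvetti's complex \cite{Salvetti} and later results on CW homotopy types of path spaces \cite{Gaucher}, but it would still rest on the cube chain theorem. Raussen's simpler approach to that theorem \cite{Raussen-Strict} gives a nerve model for proper non-self-linked $\square$--sets, and $Z$ is not one of them.

The proof below uses no combinatorial model and no weak equivalences. It relies only on path lifting for $\R\to\R/\Z$, the Arzel\`a--Ascoli theorem, and two facts of general topology: finite CW-complexes are metrizable, and the product of a quotient map with the identity of $[0,1]$ is a quotient map.

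\subsection*{Guide to the argument}
Every directed loop on $Z$ is the image of a d-path $(\beta_1,\dotsc,\beta_n)$ between the extreme vertices of a single cube. Let $P_n$ be the space of loops that come from the $n$--cube. We compare it with the space $D_n$ of families of $n$ disjoint squares of equal size in $Q=(0,1)^2$.

A family of squares gives a loop when we sweep it with a vertical line and record, from bottom to top, how far the line has advanced through each square that it meets. This defines $G:D_n\to P_n$. Conversely, a loop can be drawn as a stacked area chart, in which the $i$--th layer has thickness proportional to $\beta_i(t)(1-\beta_i(t))$ at time $t$. Placing a square inside each layer defines $F:P_n\to D_n$ (Figure \ref{f:Layers}).

The point of the construction is that the chart depends only on the loop, although the numbering of the coordinates does not. Coordinates equal to $0$ or $1$ are invisible in the chart, as they are in $|Z|$.

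\begin{figure}[ht]
\centering
\begin{tikzpicture}[declare function={
 la(\x)=4.8*max(0,(\x-0.5)*(5.5-\x))/25;
 lb(\x)=4.8*max(0,(\x-4)*(9.5-\x))/30.25;
 lc(\x)=4.8*max(0,(\x-1.5)*(6.5-\x))/25;}]
\filldraw[fill=black!8] plot[domain=0:10,samples=201] (\x,{la(\x)+lb(\x)+lc(\x)}) -- cycle;
\filldraw[fill=black!20] plot[domain=0:10,samples=201] (\x,{la(\x)+lb(\x)}) -- cycle;
\filldraw[fill=black!32] plot[domain=0:10,samples=201] (\x,{la(\x)}) -- cycle;
\foreach \px/\py in {3/0.6,6.75/0.6,4/1.608}{
 \filldraw[fill=white] (\px-0.45,\py-0.45) rectangle (\px+0.45,\py+0.45);
 \fill (\px,\py) circle (1pt);}
\node at (1.7,0.4) {$L_1$};
\node at (8.2,0.4) {$L_2$};
\node at (2.8,1.6) {$L_3$};
\draw[->] (0,0)--(10.4,0) node[right] {$t$};
\end{tikzpicture}
\caption{A schematic picture of the layers of a loop $\alpha\in P_3$ and of the squares $F(\alpha)$.}\label{f:Layers}
\end{figure}

Several ingredients come from earlier work. Presentations of loops in a single cube, and the supports of their coordinates, are studied in \cite[Section 3]{PZ}; we prove what we need of them again, by shorter arguments. The length of d-paths and its use in compactness arguments go back to \cite{Raussen-Trace}, see also \cite{Z-Cub2}. Supports, ordered where they overlap, appear as activity intervals in \cite{FJSZ}, and piling them up resembles Viennot's heaps of pieces \cite{Viennot}. The map $G$ is a form of the little cubes and scanning constructions \cite{May,Segal}, and sorting a configuration along vertical lines is an idea of Fox and Neuwirth \cite{FN}. Our contribution is the inverse map $F$, together with the homotopies it provides.

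\begin{proof}[Proof of \ref{t:Main}]
By Proposition \ref{p:Quotient}, $\Loops{Z}=\coprod_{n\geq 0}P_n$. Both $P_0$ and $\UConf(0,\R^2)$ are points. For $n\geq 1$, consider the maps
\[
 P_n\;\underset{G}{\overset{F}{\rightleftarrows}}\;D_n\xrightarrow{\;\pi\;}\UConf(n,Q)\cong\UConf(n,\R^2),
\]
where $\pi$ replaces squares by their centres. The map $\pi$ is a homotopy equivalence (Lemma \ref{l:Centres}). We have $GF\simeq\Id$ (Proposition \ref{p:GF}) and $\pi FG\simeq\pi$ (Proposition \ref{p:FG}), whence $FG\simeq\Id$. So $\pi F$ is a homotopy equivalence.
\end{proof}

The last section, on which the proof does not depend, contains two applications.
\begin{enumerate}
\item Directed loops on the $k$--skeleton of $Z$ correspond to configurations with at most $k$ points on each vertical line.
\item The inclusion of directed loops into all loops on $|Z|$ corresponds to the May--Segal map.
\end{enumerate}

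\section{The final $\square$--set}

We write $I=[0,1]$, and ``increasing'' means non-decreasing. Mapping spaces carry the compact-open topology. For paths in a metric space, this is the topology of uniform convergence.

\subsection*{Geometric realization}
We spell out the usual definitions in the case of $Z$. The \emph{geometric realization} is
\[
 |Z|=\Big(\coprod_{k\geq 0}I^k\Big)\Big/\sim,
\]
where $\sim$ is generated by inserting a coordinate $0$ or $1$ at any position. The class of $(u_1,\dotsc,u_k)$ is written $[u_1,\dotsc,u_k]$. Deleting all zeros and ones gives the only representative with all coordinates in $(0,1)$, called the \emph{reduced word} of the point. The empty word is the vertex $\bO=\bI$. The space $|Z|$ is a CW-complex with one cell in each dimension. Its $n$--skeleton is the image of $I^n$; it is finite, and hence metrizable.

A path $\alpha:I\to|Z|$ is a \emph{d-path} if $I$ can be divided into finitely many closed intervals, on each of which $\alpha(t)=[\gamma(t)]$ for a continuous, coordinatewise increasing path $\gamma$ in some cube $I^k$.

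\subsection*{Presentations of loops}
Let $M$ be the space of continuous increasing surjections $I\to I$. It is a closed convex subset of $\map(I,\R)$. The \emph{support} of $\varphi\in M$ is the non-empty open interval
\[
 \supp(\varphi)=\{t\in I\mid 0<\varphi(t)<1\}\subseteq(0,1).
\]
The function $\varphi$ equals $0$ to the left of its support and $1$ to the right of it. Define a continuous map
\[
 \nu:M^n\to\Loops{Z},\qquad \nu(\beta)(t)=[\beta_1(t),\dotsc,\beta_n(t)],
\]
and let $P_n=\nu(M^n)$, with the subspace topology.

\begin{prp}\label{p:Pres}
Every $\alpha\in\Loops{Z}$ belongs to some $P_n$.
\end{prp}
\begin{proof}
Let $\gamma$ and $\gamma'$ be increasing paths in cubes that represent $\alpha$ on consecutive intervals $[a,b]$ and $[b,c]$. The tuples $\gamma(b)$ and $\gamma'(b)$ have the same reduced word $(u_1,\dotsc,u_k)$, so
\[
 \gamma(b)=(A_0,u_1,A_1,\dotsc,u_k,A_k),\qquad \gamma'(b)=(A'_0,u_1,A'_1,\dotsc,u_k,A'_k)
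\]
for some, possibly empty, strings $A_j,A'_j$ of zeros and ones. Insert each $A'_j$ into $\gamma$, as constant coordinates, just after the place of $A_j$. Likewise, insert each $A_j$ into $\gamma'$ just before the place of $A'_j$. The new paths still represent $\alpha$, lie in the same cube and agree at $b$, so they can be joined.

By induction, a single increasing path in a cube represents $\alpha$ on all of $I$. Each of its coordinates begins and ends in $\{0,1\}$. Hence it either belongs to $M$, or is constantly $0$ or $1$ and can be deleted.
\end{proof}

\subsection*{Length}
The formula $[u_1,\dotsc,u_k]\mapsto u_1+\dotsb+u_k$ defines a continuous map $\theta:|Z|\to\R/\Z$. For $\alpha\in\Loops{Z}$, let $\ell(\alpha):I\to\R$ be the lift of $\theta\circ\alpha$ that starts at $0$. If two paths in $\R/\Z$ starting at $0$ are uniformly $\delta$--close, with $\delta<\frac12$, then so are their lifts. Thus $\ell:\Loops{Z}\to\map(I,\R)$ is continuous. By uniqueness of lifts,
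\begin{equation}\label{e:Length}
 \ell(\nu(\beta))=\beta_1+\dotsb+\beta_n.
\end{equation}

\begin{prp}\label{p:Quotient}
The space $\Loops{Z}$ is the topological disjoint union of the spaces $P_n$, and $\nu:M^n\to P_n$ is a quotient map.
\end{prp}
\begin{proof}
The sets $P_n$ cover $\Loops{Z}$ by Proposition \ref{p:Pres}, and the continuous function $\alpha\mapsto\ell(\alpha)(1)$ equals $n$ on $P_n$. This gives the first claim.

For the second, we show that $\nu$ is closed. The space $P_n$ consists of paths in the $n$--skeleton, so it is metrizable. Let $A\subseteq M^n$ be closed, let $\beta^k\in A$, and suppose that $\nu(\beta^k)\to\alpha$. The functions $\ell_k=\ell(\nu(\beta^k))$ converge uniformly, so they are equicontinuous. By \eqref{e:Length},
\[
 0\leq\beta^k_i(t')-\beta^k_i(t)\leq\ell_k(t')-\ell_k(t)\qquad\text{for $t\leq t'$},
\]
so the functions $\beta^k_i$ are equicontinuous too. By the Arzel\`a--Ascoli theorem, a subsequence of $(\beta^k)$ converges to some $\beta\in A$. Then $\alpha=\nu(\beta)\in\nu(A)$.
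\end{proof}

\section{Little squares}

From now on $n\geq 1$ is fixed. We give $\R^2$ the maximum norm, so that the open ball $B(p,r)$ is a square. \emph{The line over $t$} is the vertical line $\{t\}\times\R$.

\begin{df}
Let $D_n\subseteq\UConf(n,Q)\times(0,\infty)$ be the space of pairs $(c,r)$ such that the squares $B(p,r)$, $p\in c$, are pairwise disjoint and contained in $Q=(0,1)^2$. Put $\pi(c,r)=c$.
\end{df}

\begin{lem}\label{l:Centres}
The map $\pi:D_n\to\UConf(n,Q)$ is a homotopy equivalence.
\end{lem}
\begin{proof}
Let $\rho(c)$ be the least of the numbers $\dist(p,\partial Q)$ for $p\in c$ and $\frac12\|p-p'\|$ for distinct $p,p'\in c$. The function $\rho$ is positive and continuous, and $(c,r)\in D_n$ if and only if $r\leq\rho(c)$. Thus $(c,r)\mapsto(c,r/\rho(c))$ is a homeomorphism $D_n\cong\UConf(n,Q)\times(0,1]$.
\end{proof}

\subsection*{Numberings}
Let $(c,r)\in D_n$. A numbering $p_i=(x_i,y_i)$, $1\leq i\leq n$, of the points of $c$ is \emph{admissible} if $y_i<y_j$ whenever $i<j$ and some vertical line meets both $B(p_i,r)$ and $B(p_j,r)$. Two disjoint squares that meet the same vertical line have centres at different heights. Therefore every numbering with $y_1\leq\dotsb\leq y_n$ is admissible.

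Let $E_n$ be the space of numbered elements $(p_1,\dotsc,p_n,r)$ of $D_n$ with $y_1\leq\dotsb\leq y_n$. Forgetting the numbering gives a surjection $q:E_n\to D_n$. It is the restriction of the orbit map of a finite group to a closed subset. Hence $q$ is closed, and so it is a quotient map.

\subsection*{The map $G$}
For $0\leq x-r<x+r\leq 1$, let $\lambda_{x,r}\in M$ be the function that equals $0$ on $[0,x-r]$, equals $1$ on $[x+r,1]$, and is affine in between. It depends continuously on $(x,r)$. For $(c,r)\in D_n$, choose an admissible numbering and put
\begin{equation}\label{e:G}
 G(c,r)=\nu(\lambda_{x_1,r},\dotsc,\lambda_{x_n,r}).
\end{equation}

\begin{prp}\label{p:G}
Formula \eqref{e:G} defines a continuous map $G:D_n\to P_n$.
\end{prp}
\begin{proof}
The reduced word of $G(c,r)(t)$ lists the numbers $\lambda_{x_i,r}(t)$ for the squares met by the line over $t$, from bottom to top. So it does not depend on the admissible numbering. The composition $Gq$ is continuous by \eqref{e:G}, and $q$ is a quotient map.
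\end{proof}

\section{Layers}

Put $w(u)=u(1-u)/n$. For $\beta\in M^n$ and $0\leq i\leq n$, let
\[
 h_i(t)=w(\beta_1(t))+\dotsb+w(\beta_i(t)),
\]
so that $0=h_0\leq h_1\leq\dotsb\leq h_n\leq\frac14$.

\begin{df}
The \emph{layers} of $\beta$ are the sets
\[
 L_i=\{(t,y)\in I\times\R\mid h_{i-1}(t)<y<h_i(t)\},\qquad 1\leq i\leq n.
\]
\end{df}

The layers are pairwise disjoint open subsets of $Q$. The line over $t$ meets $L_i$ exactly when $t\in\supp(\beta_i)$. Thus $L_i$ is homeomorphic to $\supp(\beta_i)\times(0,1)$, and in particular it is connected. Moreover,
\begin{equation}\label{e:Order}
 (t,y)\in L_i,\quad (t,y')\in L_j,\quad i<j\quad\implies\quad y<y'.
\end{equation}

\begin{lem}\label{l:Layers}
The set of pairs $\{(L_1,\beta_1),\dotsc,(L_n,\beta_n)\}$ depends only on the loop $\alpha=\nu(\beta)$.
\end{lem}
\begin{proof}
Let $(u_1,\dotsc,u_k)$ be the reduced word of $\alpha(t)$. The line over $t$ meets exactly $k$ layers. If $L_i$ is the $j$--th of them from the bottom, then $\beta_i(t)=u_j$, and the line meets $L_i$ in the interval
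\[
 w(u_1)+\dotsb+w(u_{j-1})<y<w(u_1)+\dotsb+w(u_j).
\]
So $\alpha$ determines the union of the layers. It therefore determines the layers themselves, which are the connected components of this union. The equality $\beta_i(t)=u_j$ then recovers the function attached to each layer on its support, and hence on all of $I$.
\end{proof}

\subsection*{The map $F$}
The \emph{mean time} of $\varphi\in M$ is $m(\varphi)=\int_0^1(1-\varphi(t))\,dt$. If $\supp(\varphi)=(a,b)$, then $m(\varphi)=a+\int_a^b(1-\varphi(t))\,dt$. Consequently,
\begin{equation}\label{e:Mean}
 m(\varphi)\in\supp(\varphi)\qquad\text{and}\qquad m(\lambda_{x,r})=x.
\end{equation}
The \emph{centre} of $L_i$ is the midpoint $p_i=(x_i,y_i)$ of the interval in which $L_i$ meets the line over $m(\beta_i)$:
\[
 x_i=m(\beta_i),\qquad y_i=\tfrac12\big(h_{i-1}(x_i)+h_i(x_i)\big).
\]
Put
\begin{equation}\label{e:F}
 F(\nu(\beta))=(\{p_1,\dotsc,p_n\},r),\qquad\text{where}\quad r=\min_i\dist(p_i,\R^2\setminus L_i).
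\end{equation}
Then $r>0$, and
\begin{equation}\label{e:Inside}
 B(p_i,r)\subseteq L_i\qquad\text{for all $i$.}
\end{equation}

\begin{prp}\label{p:F}
Formula \eqref{e:F} defines a continuous map $F:P_n\to D_n$.
\end{prp}
\begin{proof}
The value lies in $D_n$ by \eqref{e:Inside}, and it depends only on $\nu(\beta)$ by Lemma \ref{l:Layers}. The functions $h_i$ and the points $p_i$ depend continuously on $\beta$. Extending the $h_i$ by zero to $\R$, we have
\[
 \R^2\setminus L_i=\{(t,y)\mid y\leq h_{i-1}(t)\}\cup\{(t,y)\mid y\geq h_i(t)\}.
\]
If $h_{i-1}$ and $h_i$ change uniformly by at most $\delta$, then each point of the old set is within $\delta$ of the new one, and conversely. So $r$ also depends continuously on $\beta$. Thus $F\nu$ is continuous, and so is $F$ by Proposition \ref{p:Quotient}.
\end{proof}

\section{On the compositions $GF$ and $FG$}

\begin{prp}\label{p:GF}
The map $GF$ is homotopic to the identity of $P_n$.
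\end{prp}
\begin{proof}
Let $\alpha=\nu(\beta)$, and let $p_i=(x_i,y_i)$ and $r$ be as in \eqref{e:F}. For $s\in I$, put
\[
 \beta^s_i=(1-s)\beta_i+s\lambda_{x_i,r}\in M,\qquad H(\alpha,s)=\nu(\beta^s_1,\dotsc,\beta^s_n).
\]
By \eqref{e:Inside}, $\supp(\lambda_{x_i,r})\subseteq\supp(\beta_i)$. Hence $\beta^s_i(t)=\beta_i(t)\in\{0,1\}$ for $t\notin\supp(\beta_i)$. So $H(\alpha,s)(t)$ is represented by the numbers $\beta^s_i(t)$ for the layers $L_i$ met by the line over $t$, listed from bottom to top. By Lemma \ref{l:Layers}, this list depends only on $\alpha$, $s$ and $t$. Thus $H:P_n\times I\to P_n$ is well defined. It is continuous, since its composition with the quotient map $\nu\times\Id_I$ is continuous.

We have $H(\alpha,0)=\alpha$. By \eqref{e:Order} and \eqref{e:Inside}, the numbering $p_1,\dotsc,p_n$ is admissible for $F(\alpha)$. Therefore $H(\alpha,1)=GF(\alpha)$.
\end{proof}

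\begin{prp}\label{p:FG}
The maps $\pi FG$ and $\pi$ from $D_n$ to $\UConf(n,Q)$ are homotopic.
\end{prp}
\begin{proof}
Let $(c,r)\in D_n$, with an admissible numbering $(x_i,y_i)$. By \eqref{e:Mean}, the centre of the $i$--th layer of $(\lambda_{x_1,r},\dotsc,\lambda_{x_n,r})$ has the form $(x_i,y'_i)$. These centres make up the configuration $\pi FG(c,r)$. If $i<j$ and $x_i=x_j$, then $y_i<y_j$ by admissibility, and $y'_i<y'_j$ by \eqref{e:Order}. Therefore, for every $s\in I$,
\[
 H'((c,r),s)=\{(x_i,(1-s)y_i+sy'_i)\mid 1\leq i\leq n\}
\]
consists of $n$ distinct points of $Q$. On each vertical line, $H'$ moves the $k$--th lowest point of $c$ linearly to the $k$--th lowest point of $\pi FG(c,r)$, so it does not depend on the numbering. It is continuous, since its composition with the quotient map $q\times\Id_I$ is continuous.
\end{proof}

This completes the proof of Theorem \ref{t:Main}.

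\section{Applications}

\subsection*{Skeleta}
For $k\geq 1$, let $Z^{(k)}$ be the $k$--skeleton of $Z$. For $X\subseteq\R^2$, let $\UConf^k(n,X)$ be the space of configurations in $X$ with at most $k$ points on each vertical line. The ordered version of $\UConf^k(n,\R^2)$ is a model for the space of $n$ disks of unit diameter in a strip of width $k$ \cite[Section 3]{AKM}.

\begin{prp}
The spaces $\Loops{Z^{(k)}}$ and $\coprod_{n\geq 0}\UConf^k(n,\R^2)$ are homotopy equivalent.
\end{prp}
\begin{proof}
A loop $\nu(\beta)\in P_n$ stays in $|Z^{(k)}|$ if and only if no $t$ lies in $k+1$ of the supports $\supp(\beta_i)$. Dividing $I$ at the endpoints of the supports shows that it is then a d-path on $Z^{(k)}$. Denote the space of such loops by $P^k_n$, so that $\Loops{Z^{(k)}}=\coprod_n P^k_n$.

Let $D^k_n\subseteq D_n$ consist of the families in which no vertical line meets $k+1$ squares. The proof of Lemma \ref{l:Centres} applies to $\pi:D^k_n\to\UConf^k(n,Q)$ if we add to the minimum defining $\rho(c)$ half the horizontal width of each $(k+1)$--element subset of $c$. By \eqref{e:G} and \eqref{e:Inside}, $F$ and $G$ restrict to maps between $P^k_n$ and $D^k_n$. The homotopies restrict as well, because $H$ does not enlarge supports and $H'$ moves points vertically. We conclude as for Theorem \ref{t:Main}, using a coordinatewise homeomorphism $Q\cong\R^2$.
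\end{proof}

\subsection*{The May--Segal map}
It is observed in \cite{PZ} that $|Z|$ is the James construction on $S^1=I/\partial I$, so that directed loops give points of $\Omega|Z|\simeq\Omega^2S^2$. The meaning of the resulting map on configurations is left open there. For the equivalence $G$, it can be identified with a classical map.

Let $S^2=I^2/\partial I^2$. The \emph{May--Segal map} $\kappa:D_n\to\Omega^2S^2$ \cite{May,Segal} takes a family of squares to the map $I^2\to S^2$ that rescales each square onto $Q$ and sends everything else to the base point.

Let $C$ be May's space of finite families of disjoint open subintervals of $I$ labelled by points of $S^1$, where an interval labelled by the base point may be discarded. Listing the labels in order gives a map $e:C\to|Z|$. A second map $a:C\to\Omega S^2$ takes a family to the loop that traverses $\{u\}\times I$ at constant speed during each interval labelled $u$, and otherwise rests at the base point. Both $e$ and $a$ are weak homotopy equivalences \cite[Sections 3 and 6]{May}. The next statement says that they identify $G:D_n\to\Omega|Z|$ with $\kappa$.

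\begin{prp}
There is a map $\Gamma:D_n\to\Omega C$ such that $\Omega e\circ\Gamma=G$ and $\Omega a\circ\Gamma=\kappa$.
\end{prp}
\begin{proof}
Let $\Gamma(c,r)(t)$ consist of the intervals $(y_i-r,y_i+r)$, labelled by $\lambda_{x_i,r}(t)$, for those $i$ with $|t-x_i|<r$. Both equalities follow from the definitions.

To check continuity, let $T\subseteq\{1,\dotsc,n\}$, and let $X_T\subseteq E_n\times I$ be the closure of the set on which $\{i\mid |t-x_i|<r\}=T$. On $X_T$, the intervals indexed by $T$ are disjoint, and $\lambda_{x_i,r}(t)\in\{0,1\}$ for $i\notin T$. So $\Gamma(c,r)(t)$ is represented there by the labelled intervals indexed by $T$, which vary continuously. The finitely many closed sets $X_T$ cover $E_n\times I$, and $q\times\Id_I$ is a quotient map.
\end{proof}

\end{document}
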